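```latex
\documentclass[oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\newcommand{\markdef}[1]{\textbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\Bx}{\mathbf{Box}}
\newcommand{\ZFC}{\mathsf{ZFC}}
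\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\at}[1]{\langle #1\rangle}

\begin{document}

\title{Borel hierarchies on abstract boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The products of $n$ arbitrary sets of reals generate a $\sigma$-algebra on $\RR^n$, which is stratified in a Borel hierarchy of some length $\ord_n\le\omega_1$. Miller asked whether this hierarchy can behave differently for $n=3$ and for $n=2$. We show that it can, and we determine all the possibilities: every nondecreasing sequence in $[2,\omega_1]$ can be forced to be $\langle\ord_n\mid n\ge2\rangle$. For instance, $\ord_2=2$ and $\ord_3=\omega_1$ is consistent. If every subset of the plane belongs to the $\sigma$-algebra, then the lengths are countable and satisfy a subadditivity law. We prove that for successor lengths there is no further restriction. In particular, the least Borel level of a universal function of $n$ variables can be exactly $1+\lceil\log_2 n\rceil$ for every $n\ge 2$.
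\end{abstract}

\subjclass[2020]{Primary: 03E15; Secondary: 03E35, 28A05, 54H05}
\keywords{Abstract rectangles, length of Borel hierarchies, $\alpha$-forcing, universal functions, free sets}

\maketitle
\tableofcontents

\section{Introduction}

An abstract rectangle is a product $A\times B$ of two arbitrary sets of reals. The $\sigma$-algebra generated by the abstract rectangles carries a Borel hierarchy, in which the countable unions of rectangles take the place of the open sets. Its study goes back to Ulam's question about the \markdef{rectangle property}:
\begin{center}
($\RP$)\quad\emph{every subset of $\RR^2$ belongs to this $\sigma$-algebra.}
\end{center}
Rao \cite{Rao69} and Kunen \cite{Kun68} showed that under $\CH$ every subset of the plane appears already at the second level, and Kunen showed that $\RP$ fails in the Cohen model. Bing, Bledsoe, and Mauldin \cite{BBM74} proved that under $\RP$ the hierarchy has countable length. Miller \cite[Theorem~37]{Mil79} proved that this length can be any countable successor ordinal greater than $1$, and later that without $\RP$ it can be $\omega_1$ \cite[5.10]{Mil17}.

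The same construction makes sense in every dimension. Let $\ord_n$ be the length of the hierarchy generated by the \emph{boxes} $A_1\times\dots\times A_n\subseteq\RR^n$ (Definition~\ref{def:order}). The results above concern $\ord_2$, and they leave open whether the dimension matters at all. This is Problem~7.9 in Miller's list \cite{Mil96}.

\begin{problem}[Miller]\label{q:cubes}
Can the Borel hierarchy generated by the boxes of $\RR^3$ behave differently from the one generated by the rectangles of $\RR^2$?
\end{problem}

Under $\RP$ the dimensions are tied to each other, because a pair of reals can be treated as a single real. Larson, Miller, Stepr\=ans, and Weiss \cite{LMSW14} formulate this in terms of universal functions: if $F(x,y)$ is universal in two variables, then $F(F(x,y),z)$ is universal in three. They point out that the composition has higher Borel complexity than $F$. This suggests a quantitative version of Problem~\ref{q:cubes}.

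\begin{problem}\label{q:loss}
Assume $\RP$. Can the increase of complexity caused by composition be unavoidable? How fast can $\ord_n$ grow?
\end{problem}

We solve both problems. It is easy to see that $2\le\ord_2\le\ord_3\le\dots\le\omega_1$, and our first theorem says that nothing else can be proved.

\begin{theorem*}[Theorem~\ref{thm:A}]
Assume $\GCH$, and let $\langle\alpha_n\mid 2\le n<\omega\rangle$ be any nondecreasing sequence of ordinals in $[2,\omega_1]$. Then there is a c.c.c.\ extension in which $\ord_n=\alpha_n$ for all $n\ge2$.
\end{theorem*}

Thus the hierarchy on rectangles may stop at the second level while the hierarchy on three-dimensional boxes does not collapse. This can happen with $\cc=\aleph_2$, the least possible value (Corollary~\ref{cor:2omega1}).

Turning to Problem~\ref{q:loss}, write $\ord_n=1+d_n$. Composition shows that under $\RP$ all $d_n$ are countable and $d_{mn}\le d_m+d_n$ (Proposition~\ref{prop:subadd}). For successor ordinals, and so in particular for finite lengths, this is the only additional restriction.

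\begin{theorem*}[Theorem~\ref{thm:B}]
Assume $\GCH$, and let $\langle a_n\mid 2\le n<\omega\rangle$ be a nondecreasing sequence of countable successor ordinals such that $a_{mn}\le a_m+a_n$ for all $m,n\ge2$. Then there is a c.c.c.\ extension in which $\RP$ holds and $\ord_n=1+a_n$ for all $n\ge2$.
\end{theorem*}

In particular, it is consistent that every subset of the plane is at the second level and $\ord_n=1+\lceil\log_2n\rceil$ for all $n\ge 2$ (Corollary~\ref{cor:log}). In that model, composing a binary universal function along a balanced binary tree is optimal in every dimension. Here the continuum has to exceed $\aleph_\omega$ (Proposition~\ref{prop:small}), and it can be $\aleph_{\omega+1}$.

The closest earlier result on the effect of dimension that we know of is due to Brendle \cite{Bre16}: consistently, there is a $Q$-set whose square is not a $Q$-set. It concerns the second level for one fixed topology. A lower bound for $\ord_n$ has to defeat all second countable topologies on the factors at once (Fact~\ref{fact:universal}).

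The paper is organized as follows. Section~\ref{sec:setup} fixes the notation, and Section~\ref{sec:zfc} collects the restrictions provable in $\ZFC$. In Section~\ref{sec:forcing} we develop a version of Miller's $\alpha$-forcing \cite{Mil79,Mil95} that adds codes in all dimensions simultaneously. The trees, the tags, and the method of proving lower bounds by a rank function are Miller's. As in \cite[Section~7]{ACMP25}, the rank property is witnessed by deleting from a condition its part of high rank; a general treatment of ranked iterations is given in \cite{Cha26}. The new ingredient is the rank. It is computed from a family of complete subforcings indexed by the subsets of $\{1,\dots,n\}$, and it adds the height of a tag to the stage at which the ordinals mentioned by the tag become available. Free set theorems provide such families, and the two main results follow in Sections~\ref{sec:A} and~\ref{sec:B}.

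One case is not covered. The first theorem allows limit ordinals, but the second does not, and we do not determine which sequences with limit terms are compatible with $\RP$.

\section{Setup and preliminaries}\label{sec:setup}

We work in $\ZFC$. Sums and products of ordinals are meant in the ordinal sense. In a forcing notion, $q\le p$ means that $q$ is the stronger condition. A Borel set coded in the ground model is reinterpreted in generic extensions without change of notation. If $h$ is a function and $\bar z=(z_1,\dots,z_n)$, we write $h[\bar z]$ for $(h(z_1),\dots,h(z_n))$.

\begin{definition}\label{def:order}
Let $Z$ be an infinite set and $1\le n<\omega$. A \markdef{box} in $Z^n$ is a set $A_1\times\dots\times A_n$ with $A_i\subseteq Z$. Let $\bS_1(Z^n)$ be the family of countable unions of boxes, and let $\bP_\alpha(Z^n)$ consist of the complements of the sets in $\bS_\alpha(Z^n)$. For $1<\alpha\le\omega_1$, let $\bS_\alpha(Z^n)$ be the family of countable unions of sets from $\bigcup_{1\le\beta<\alpha}\bP_\beta(Z^n)$. Then $\Bx(Z^n)=\bS_{\omega_1}(Z^n)$ is the $\sigma$-algebra generated by the boxes. The \markdef{order} of $Z$ in dimension $n$ is
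\[
\ord_n(Z)=\min\{\alpha\mid\bS_\alpha(Z^n)=\Bx(Z^n)\}.
\]
It depends only on $|Z|$. We put $\ord_n=\ord_n(\RR)$, and define $d_n$ by $\ord_n=1+d_n$. Note that $d_1=0$.
\end{definition}

The complement of a box is a finite union of boxes. Hence, as for the usual Borel classes, $\bS_\beta\cup\bP_\beta\subseteq\bS_\alpha\cap\bP_\alpha$ for $\beta<\alpha$, and all classes are closed under finite unions and intersections. Call $\Phi\colon Z^n\to W^m$ \markdef{coordinatewise} if each coordinate of $\Phi(\bar z)$ depends on at most one coordinate of $\bar z$. Preimages of boxes under such a map are boxes, so all classes are closed under coordinatewise preimages. This covers permuting coordinates, adding dummy coordinates, and taking sections.

The following standard fact relates these classes to the ordinary Borel classes $\bS^0_\alpha$; compare \cite[Section~2]{LMSW14}.

\begin{fact}\label{fact:universal}
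For $n\ge1$ and $1\le\alpha<\omega_1$ there is a $\bS^0_\alpha$ set $U^n_\alpha\subseteq(2^\omega)^n$ such that, for every $Z$, the members of $\bS_\alpha(Z^n)$ are exactly the sets
\[
\{\bar z\in Z^n\mid h[\bar z]\in U^n_\alpha\},\qquad h\colon Z\to2^\omega.
\]
The same code for $U^n_\alpha$ works in every generic extension.
\end{fact}

\begin{proof}
Each displayed set is clearly in $\bS_\alpha(Z^n)$. Conversely, let $A\in\bS_\alpha(Z^n)$, and list as $\langle A_k\mid k<\omega\rangle$ the sides of the boxes from which $A$ is built. Put $g(z)(k)=1$ if and only if $z\in A_k$. Then $A=\{\bar z\mid g[\bar z]\in B\}$ for some $\bS^0_\alpha$ set $B$.

Let $W\subseteq2^\omega\times(2^\omega)^n$ be the usual universal $\bS^0_\alpha$ set \cite[Theorem~22.3]{Kec95}; its code defines a universal set in every extension as well. Identify $2^\omega$ with $2^\omega\times2^\omega$, and let $U^n_\alpha$ consist of all $((u_1,y_1),\dots,(u_n,y_n))$ with $(u_1,y_1,\dots,y_n)\in W$. If $B$ is the section of $W$ at $u$, then $h(z)=(u,g(z))$ is as required.
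\end{proof}

We need two classical free set theorems. The first is due to L\'az\'ar and Hajnal, the second to Kuratowski and Sierpi\'nski; see \cite[Sections~44--46]{EHMR84}.

\begin{fact}\label{fact:free}
Let $2\le n<\omega$.
\begin{enumerate}[label=\upshape(\arabic*),leftmargin=2pc]
\item\label{free1} Let $\nu$ be an infinite cardinal and $|I|>\nu^+$, and let $F(x)$ be a set of size at most $\nu$ for each $x\in I$. Then there are distinct $x_1,\dots,x_n\in I$ such that $x_i\notin F(x_k)$ whenever $i\ne k$.
\item\label{free2} Let $|I|\ge\aleph_n$, and let $F(u)$ be a countable set for each $u\in[I]^{n-1}$. Then there are distinct $x_1,\dots,x_n\in I$ such that $x_i\notin F(\{x_k\mid k\ne i\})$ for all $i$.
\end{enumerate}
\end{fact}

\section{Restrictions provable in \texorpdfstring{$\ZFC$}{ZFC}}\label{sec:zfc}

\begin{proposition}\label{prop:mono}
$2\le\ord_n\le\ord_{n+1}\le\omega_1$ for all $n\ge2$.
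\end{proposition}

\begin{proof}
The diagonal of $\RR^2$ is in $\Bx(\RR^2)$. A box contained in it has at most one point, so it is not in $\bS_1(\RR^2)$. If $A\in\Bx(\RR^n)$, then $A\times\RR\in\Bx(\RR^{n+1})$ and $A$ is a section of $A\times\RR$. This gives $\ord_n\le\ord_{n+1}$.
\end{proof}

The next proposition is the composition argument of \cite{LMSW14}, with the levels counted.

\begin{proposition}\label{prop:subadd}
Assume $\RP$. Then for all $m,n\ge1$, every subset of $\RR^n$ is in $\Bx(\RR^n)$, the ordinal $d_n$ is countable, and $d_{mn}\le d_m+d_n$. In particular, $d_n\le d_2\cdot\lceil\log_2n\rceil$.
\end{proposition}

\begin{proof}
Suppose that all subsets of $\RR^m$ are $\bS_{1+a}$ and all subsets of $\RR^n$ are $\bS_{1+b}$, where $a,b<\omega_1$. Applying a bijection $\RR^m\to\RR$ to each of $n$ blocks of coordinates, we get a bijection $\Phi\colon\RR^{mn}\to\RR^n$. The preimage of a box is an intersection of $n$ sets from $\bS_{1+a}(\RR^{mn})$, so it is in that class. By induction on $\beta$, the preimage of a $\bS_{1+\beta}$ set is $\bS_{1+a+\beta}$. Thus all subsets of $\RR^{mn}$ are $\bS_{1+a+b}$.

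By \cite[Theorem~9]{BBM74}, $\RP$ implies $d_2<\omega_1$. Hence all subsets of $\RR^{2^k}$ are $\bS_{1+d_2\cdot k}$, and taking sections, so are all subsets of $\RR^n$ for $n\le2^k$. Finally, apply the first paragraph with $a=d_m$ and $b=d_n$.
\end{proof}

A small continuum imposes one more bound.

\begin{proposition}\label{prop:small}
Assume $\RP$ and $\cc=\aleph_k$, where $1\le k<\omega$. Then $d_n\le d_k+1$ for all $n$.
\end{proposition}

\begin{proof}
We use Sierpi\'nski's observation that there is a map $F_k\colon(\omega_k)^k\to[\omega_k]^{\le\omega}$ such that every nonempty finite $u\subseteq\omega_k$ is contained in $F_k(\bar y)$ for some $\bar y\in u^k$. Indeed, let $F_1(y)=y+1$. For $k>1$, fix injections $g_y\colon y+1\to\omega_{k-1}$, and let $F_k(y,\bar y')$ be the preimage under $g_y$ of $F_{k-1}(g_y[\bar y'])$ when the latter is defined. Given $u$, take $y=\max u$ and use induction.

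Choose functions $e_j\colon(\omega_k)^k\to\omega_k$ with $F_k(\bar y)\subseteq\{e_j(\bar y)\mid j<\omega\}$. Let $A\subseteq(\omega_k)^n$. Then $\bar x\in A$ if and only if there are $i_1,\dots,i_k\in\{1,\dots,n\}$ and $j_1,\dots,j_n<\omega$ such that, for $\bar y=(x_{i_1},\dots,x_{i_k})$,
\[
(e_{j_1}(\bar y),\dots,e_{j_n}(\bar y))\in A\qquad\text{and}\qquad x_l=e_{j_l}(\bar y)\ \text{ for all }l.
\]
The first clause depends on at most $k$ coordinates, so it is $\bS_{1+d_k}\cap\bP_{1+d_k}$ by Proposition~\ref{prop:subadd}. Identify $\omega_k$ with $2^\omega$. Then $x_l=e_{j_l}(\bar y)$ says that the two sides agree at each digit. Agreement at one digit is a finite Boolean combination of sets depending on at most $k$ coordinates. So the second clause is $\bP_{1+d_k}$, and $A$ is $\bS_{1+d_k+1}$.
\end{proof}

Since $\CH$ implies $\RP$, the case $k=1$ shows that under $\CH$ we have $\ord_n=2$ for all $n\ge2$.

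\section{\texorpdfstring{$\alpha$}{alpha}-forcing in all dimensions}\label{sec:forcing}

From now on, $\kappa\ge\aleph_2$ is a regular cardinal. The forcing defined in this section attaches a real $r_w$ and a Borel code to each ordinal below $\kappa$. The code attached to $\xi$ is evaluated at tuples of the reals $r_w$, and the outcome is prescribed by a parameter of the construction.

\subsection{The forcing}

For each successor ordinal $b<\omega_1$ we fix a countable well-founded tree in which every node $t$ is labelled by a successor ordinal $\hgt(t)$, its \markdef{height}. The root has height $b$, and:
\begin{itemize}[leftmargin=2pc]
\item a node of height $1$ is a leaf;
\item a node of height $\delta+1$, with $\delta$ a successor, has infinitely many children, all of height $\delta$;
\item a node of height $\delta+1$, with $\delta$ a limit, has children $t_0,t_1,\dots$, whose heights are greater than $1$, strictly increasing, and cofinal in $\delta$.
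\end{itemize}
Let $T_b$ be the disjoint union of $\omega$ copies of this tree. Their roots $\tau_0,\tau_1,\dots$ are the \markdef{top nodes} of $T_b$.

A \markdef{template} assigns to each $\xi<\kappa$ an integer $m_\xi\ge2$ and a successor ordinal $b_\xi<\omega_1$. Fix a template. A \markdef{cell} is a tuple $\sigma=(\bar w,\xi)\in\kappa^{m_\xi-1}\times\kappa$. We call $\xi$ the \markdef{index} of $\sigma$, and we put $b_\sigma=b_\xi$. We write $\sigma\subseteq M$ if all entries of $\sigma$, including $\xi$, belong to $M$.

There are three kinds of \markdef{atoms}, which we regard as formally distinct.
\begin{itemizenew-placeholder}
\end{itemizenew-placeholder}
```

```latex
\begin{itemize}[leftmargin=2pc]
\item A \markdef{point atom} is a triple $\at{w,j,v}$ with $w<\kappa$ and $j,v<\omega$. It says that $r_w(j)=v$. Its support is $\{w\}$.
\item A \markdef{code atom} is a tuple $\at{\xi,t,\bar s,\varepsilon}$, where $\xi<\kappa$, $t$ is a leaf of $T_{b_\xi}$, $\varepsilon\in\{0,1\}$, and $\bar s=(s_1,\dots,s_{m_\xi-1})$ consists of elements of $\omega^{<\omega}$ of a common length $|\bar s|$, called the length of the atom. It says that the basic open set given by $\bar s$ is ($\varepsilon=1$) or is not ($\varepsilon=0$) listed at the leaf $t$ of the $\xi$-th code. Its support is $\{\xi\}$.
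\item A \markdef{tag} is a pair $\at{\sigma,t}$, where $\sigma$ is a cell and $t\in T_{b_\sigma}$. It says that $t$ holds at $\sigma$. Its support is the set of entries of $\sigma$.
\end{itemize}
The support $\supp(p)$ of a set $p$ of atoms is the union of the supports of its elements. There are $\kappa$ atoms, and only countably many are supported in a given countable set.

A \markdef{conflict} is a set of atoms of one of the following forms:
\begin{enumerate}[label=\upshape(C\arabic*),leftmargin=3pc]
\item\label{C1} two point atoms, or two code atoms, which differ exactly in their last entry;
\item\label{C2} two tags $\at{\sigma,t}$ and $\at{\sigma,t'}$, where $t'$ is a child of $t$;
\item\label{C3} a tag $\at{(\bar w,\xi),t}$ with $t$ a leaf, a code atom $\at{\xi,t,\bar s,1}$, and all the point atoms $\at{w_i,j,s_i(j)}$ for $1\le i<m_\xi$ and $j<|\bar s|$.
\end{enumerate}

\begin{definition}\label{def:forcing}
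A \markdef{system} consists of a template and, for each cell $\sigma$, a countable family $E_\sigma$ of finite sets of atoms. The associated forcing $\PP$ consists of the finite sets $p$ of atoms such that:
\begin{enumerate}[label=\upshape(\alph*),leftmargin=2pc]
\item $p$ includes no conflict;
\item\label{supported} if $\at{\sigma,t}\in p$ and $t$ is a top node, then $e\subseteq p$ for some $e\in E_\sigma$.
\end{enumerate}
We let $q\le p$ if $q\supseteq p$.
\end{definition}

Fix a system for the rest of the section. Two conditions $p,q$ are compatible if and only if $p\cup q$ includes no conflict, and then $p\cup q$ is a condition.

\begin{lemma}\label{lem:ccc}
$\PP$ is c.c.c.
\end{lemma}

\begin{proof}
By the $\Delta$-system lemma, any uncountable set of conditions has two elements $p,q$ containing the same atoms supported in $\Delta=\supp(p)\cap\supp(q)$. Suppose that $K\subseteq p\cup q$ is a conflict. Every conflict has an element whose support is all of $\supp(K)$, and we may assume that this element is in $p$. Then each atom of $K\cap q$ is supported in $\Delta$, so it is in $p$. Thus $K\subseteq p$, a contradiction.
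\end{proof}

We say that $p$ \markdef{refutes} the tag $\at{\sigma,t}$ if either $\at{\sigma,t'}\in p$ for some child $t'$ of $t$, or $t$ is a leaf and $p$ contains all the other elements of a conflict~\ref{C3} containing $\at{\sigma,t}$. No condition both contains and refutes a tag.

\begin{lemma}\label{lem:extend}
Let $p\in\PP$.
\begin{enumerate}[label=\upshape(\arabic*),leftmargin=2pc]
\item\label{ext1} If $p$ has no point atom beginning with $w,j$, then $p\cup\{\at{w,j,v}\}\in\PP$ for all but finitely many $v$.
\item\label{ext2} If $\at{\sigma,t}\notin p$, then some $q\le p$ refutes $\at{\sigma,t}$. If $t$ is not a leaf, $q$ can be obtained by adding a single tag $\at{\sigma,t'}$, with $t'$ a child of $t$.
\item\label{ext3} If $e\subseteq p$ for some $e\in E_\sigma$, then $p\cup\{\at{\sigma,\tau_j}\}\in\PP$ for some $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{ext1} Take any $v$ which does not occur in a sequence of a code atom of $p$.

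\ref{ext2} If $t$ is not a leaf, choose a child $t'$ such that neither $t'$ nor any child of $t'$ occurs in $p$. Since $\at{\sigma,t}\notin p$, adding $\at{\sigma,t'}$ creates no conflict, and $t'$ is not a top node.

Now let $t$ be a leaf and $\sigma=(\bar w,\xi)$. Choose $N$ greater than the length of every code atom of $p$, and greater than every $j$ such that some $\at{w,j,v}$ is in $p$. Using~\ref{ext1}, add point atoms so as to specify a value $s_i=r_{w_i}\res(N+1)$ for each $i$, in such a way that $s_i(N)\ne s_k(N)$ whenever $w_i\ne w_k$. Then add $\at{\xi,t,\bar s,1}$. This atom has a new length, so it is in no conflict~\ref{C1}. If it were in a conflict~\ref{C3} with a tag $\at{(\bar w',\xi),t}$, all the atoms $\at{w'_i,N,s_i(N)}$ would be present. That implies $\bar w'=\bar w$, whereas $\at{\sigma,t}\notin p$.

\ref{ext3} Choose $j$ such that neither $\tau_j$ nor any child of $\tau_j$ occurs in $p$.
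\end{proof}

Given a generic filter $G$, put $\Gamma=\bigcup G$. By Lemma~\ref{lem:extend}\ref{ext1}, the point atoms of $\Gamma$ define pairwise distinct reals $r_w\in\omega^\omega$, for $w<\kappa$. Since $|\PP|=\kappa$, it follows that
\begin{equation}\label{eq:continuum}
\text{if }\kappa^{\aleph_0}=\kappa,\text{ then }\PP\Vdash\cc=\kappa.
\end{equation}
For $m\ge2$ and a successor ordinal $b<\omega_1$, let $Q_{m,b}\subseteq\kappa^m$ be the box of all cells whose index $\xi$ satisfies $m_\xi=m$ and $b_\xi=b$. In $V[G]$, define
\begin{align*}
H_{m,b}(t)&=\{\sigma\in Q_{m,b}\mid\at{\sigma,t}\in\Gamma\}\qquad(t\in T_b),\\
C_{m,b}&=\{\sigma\in Q_{m,b}\mid e\subseteq\Gamma\text{ for some }e\in E_\sigma\}.
\end{align*}

\begin{lemma}\label{lem:upper}
In $V[G]$, if $\hgt(t)=\delta+1$, then $H_{m,b}(t)\in\bP_{1+\delta}(\kappa^m)$. Moreover, $C_{m,b}\in\bS_{1+b}(\kappa^m)$.
\end{lemma}

\begin{proof}
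By Lemma~\ref{lem:extend}\ref{ext2}, a tag is outside $\Gamma$ exactly when some element of $G$ refutes it. So if $t$ is a leaf, then $Q_{m,b}\setminus H_{m,b}(t)$ is the union, over all $\bar s$, of the boxes
\[
\{(\bar w,\xi)\in Q_{m,b}\mid\at{\xi,t,\bar s,1}\in\Gamma\text{ and }s_i\subseteq r_{w_i}\text{ for all }i\}.
\]
If $t$ is not a leaf, then $Q_{m,b}\setminus H_{m,b}(t)$ is the union of the sets $H_{m,b}(t')$ for $t'$ a child of $t$. Each such $t'$ has height $\delta'+1$ for some $\delta'<\delta$. The first assertion follows by induction. Finally, $C_{m,b}=\bigcup_jH_{m,b}(\tau_j)$ by Definition~\ref{def:forcing}\ref{supported} and Lemma~\ref{lem:extend}\ref{ext3}.
\end{proof}

\subsection{Gradings and ranks}

A set $M\subseteq\kappa$ is \markdef{closed} if $\supp(e)\subseteq M$ for every cell $\sigma\subseteq M$ and every $e\in E_\sigma$. Each $Y\subseteq\kappa$ has a least closed superset, which is countable if $Y$ is. A cell $\sigma$ is \markdef{trivial} if $E_\sigma\subseteq\{\emptyset\}$.

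\begin{definition}\label{def:grading}
A \markdef{grading} is a finite set of pairs $(M,a)$, where $M$ is closed and $a$ is an ordinal, called a \markdef{weight} of $M$. Given a grading, for a finite set or tuple $u$ of ordinals below $\kappa$ let
\[
L(u)=\min\{a\mid(M,a)\text{ is in the grading and }u\subseteq M\}.
\]
Here $\min\emptyset=\infty$, where $\infty$ is above all ordinals and $\infty+b=\infty$. Write $L(w)$ for $L(\{w\})$. For a cell $\sigma$, let
\[
\ell(\sigma)=\max\{L(w)\mid w\text{ is an entry of }\sigma\},
\]
so that $\ell(\sigma)\le L(\sigma)$. The grading is \markdef{sound} if
\[
L(\sigma)\le\ell(\sigma)+b_\sigma\qquad\text{for every nontrivial cell }\sigma.
\]
\end{definition}

Informally, everything supported in a set of weight $a$ becomes available at stage $a$. The entries of $\sigma$ are separately available at stage $\ell(\sigma)$, and $b_\sigma$ stages later one can read off whether $\sigma\in C_{m,b}$. Soundness asks that the data which determine the answer are available by then.

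Fix a sound grading. We define the \markdef{rank} of an atom by
\begin{gather*}
\rk\at{w,j,v}=L(w),\qquad\rk\at{\xi,t,\bar s,\varepsilon}=L(\xi),\\
\rk\at{\sigma,t}=\min\{\ell(\sigma)+\hgt(t),\,L(\sigma)\}.
\end{gather*}
For a fixed $\sigma$, the rank of $\at{\sigma,t}$ is nondecreasing in $\hgt(t)$. Every atom $A$ satisfies
\begin{equation}\label{eq:rank}
\max\{L(w)\mid w\in\supp(A)\}\le\rk A\le L(\supp(A)).
\end{equation}
For $p\in\PP$ and an ordinal $\beta$, put
\[
p\res\beta=\{A\in p\mid\rk A\le\beta\}\qquad\text{and}\qquad\PP_\beta=\{p\in\PP\mid p=p\res\beta\}.
\]

\begin{lemma}\label{lem:restrict}
If $p\in\PP$, then $p\res\beta\in\PP_\beta$.
\end{lemma}

\begin{proof}
Only Definition~\ref{def:forcing}\ref{supported} needs to be checked. Let $\at{\sigma,t}\in p\res\beta$ with $t$ a top node, and pick $e\in E_\sigma$ with $e\subseteq p$. If $\sigma$ is trivial, then $e=\emptyset$. Otherwise soundness gives $L(\sigma)=\rk\at{\sigma,t}\le\beta$, so $\sigma$ is contained in a closed set $M$ of weight at most $\beta$. Then $\supp(e)\subseteq M$, and $e\subseteq p\res\beta$ by~\eqref{eq:rank}.
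\end{proof}

The following lemma is the core of the argument.

\begin{lemma}\label{lem:reduce}
Let $\gamma$ be an ordinal. There are densely many $p\in\PP$ such that every $q\in\PP_\gamma$ which is compatible with $p\res(\gamma+1)$ is compatible with $p$.
\end{lemma}

\begin{proof}
Starting from an arbitrary condition $p$, we extend it in two steps.

Suppose that $\at{\sigma,t}\in p$ has rank greater than $\gamma+1$, and call a child $t'$ of $t$ \emph{low} if $\rk\at{\sigma,t'}\le\gamma$. As $L(\sigma)>\gamma+1$, this means that $\ell(\sigma)+\hgt(t')\le\gamma$. Write $\hgt(t)=\delta+1$, so that $\ell(\sigma)+\delta>\gamma$. If $\delta$ is not a limit, $t$ has no low children. If $\delta$ is a limit, $t$ has only finitely many, and none of them is a leaf. For each low child $t'$ we have $\at{\sigma,t'}\notin p$, so by Lemma~\ref{lem:extend}\ref{ext2} we can add a tag $\at{\sigma,t''}$ with $t''$ a child of $t'$. The added tags have rank at most $\gamma$. Hence after finitely many additions we have:
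\begin{enumerate}[label=\upshape(\roman*),leftmargin=2.5pc]
\item\label{tidy1} if $\at{\sigma,t}\in p$ has rank greater than $\gamma+1$ and $t'$ is a low child of $t$, then $p\res\gamma$ refutes $\at{\sigma,t'}$.
\end{enumerate}
Next, by adding only point atoms and code atoms, we arrange that for some $N<\omega$:
\begin{enumerate}[resume*]
\item\label{tidy2} all code atoms of $p$ have length at most $N$, and for each $w\in\supp(p)$ the point atoms of $p$ supported in $\{w\}$ specify exactly a sequence $r^p_w\in\omega^N$;
\item\label{tidy3} if $\at{(\bar w,\xi),t}\in p$ with $t$ a leaf, then $\at{\xi,t,(r^p_{w_i}\res j)_i,0}\in p$ for all $j\le N$.
\end{enumerate}
Item~\ref{tidy2} is obtained from Lemma~\ref{lem:extend}\ref{ext1}. The atoms in~\ref{tidy3} can then be added freely, since the same atom with last entry $1$ would already have produced a conflict~\ref{C3}.

Put $p^-=p\res(\gamma+1)$, and let $q\in\PP_\gamma$ be compatible with $p^-$. Suppose that $K\subseteq p\cup q$ is a conflict. Since $K\not\subseteq p^-\cup q$, it contains an atom of $p$ of rank greater than $\gamma+1$. Since $K\not\subseteq p$, it also contains an atom of $q$, and this has rank at most $\gamma$.

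The two atoms of a conflict~\ref{C1} have the same rank. So $p\cup q$ includes no conflict of this form.

Suppose that $K=\{\at{\sigma,t},\at{\sigma,t'}\}$ is as in~\ref{C2}. The atom of larger rank is $\at{\sigma,t}$, so $\at{\sigma,t}\in p$, $\at{\sigma,t'}\in q$, and $t'$ is a low child of $t$. By~\ref{tidy1}, $p^-$ refutes $\at{\sigma,t'}$. This contradicts the compatibility of $p^-$ and $q$.

Finally, suppose that $K$ is as in~\ref{C3}, with tag $\at{\sigma,t}$, where $\sigma=(\bar w,\xi)$, and with code atom $\at{\xi,t,\bar s,1}$. By~\eqref{eq:rank}, the tag has the largest rank in $K$. So it belongs to $p$, and $\ell(\sigma)+1>\gamma+1$. Therefore some entry $w$ of $\sigma$ has $L(w)>\gamma$, and $w\notin\supp(q)$ by~\eqref{eq:rank}. If $w=\xi$, the code atom of $K$ belongs to $p$. If $w=w_i$, all the atoms $\at{w_i,j,s_i(j)}$ belong to $p$. In both cases $|\bar s|\le N$ by~\ref{tidy2}. As there is no conflict~\ref{C1} in $p\cup q$, we have $s_i=r^p_{w_i}\res|\bar s|$ for every $i$. But then $\at{\xi,t,\bar s,0}\in p$ by~\ref{tidy3}, and this atom forms a conflict~\ref{C1} with the code atom of $K$, a contradiction.
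\end{proof}

For $M\subseteq\kappa$, let $\PP(M)=\{p\in\PP\mid\supp(p)\subseteq M\}$. This partial order depends only on the template and on the families $E_\sigma$ for $\sigma\subseteq M$.

\begin{corollary}\label{cor:complete}
Let $M$ be closed, and let $G$ be $\PP$-generic. Then $G\cap\PP(M)$ is $\PP(M)$-generic, and its union is the set of atoms of $\Gamma$ supported in $M$.
\end{corollary}

\begin{proof}
The grading $\{(M,0)\}$ is sound. It gives rank $0$ to the atoms supported in $M$ and rank $\infty$ to all others. Thus $\PP_0=\PP(M)$ and $p\res1=p\res0$. Compatibility in $\PP(M)$ agrees with compatibility in $\PP$. By Lemma~\ref{lem:reduce} with $\gamma=0$, maximal antichains of $\PP(M)$ are maximal in $\PP$. This gives genericity, and the last assertion follows from Lemma~\ref{lem:restrict}.
\end{proof}

\subsection{Lower bounds}

The next induction is Miller's rank argument; see \cite[Section~7]{Mil95}.

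\begin{lemma}\label{lem:rankargument}
Fix a sound grading. Let $\dot y=(\dot y_1,\dots,\dot y_n)$ be a tuple of names for elements of $2^\omega$ such that each digit $\dot y_i(j)$ is decided by a maximal antichain of $\PP$ contained in $\PP_0$. Let $B\subseteq(2^\omega)^n$ be a $\bS^0_{1+\beta}$ set coded in $V$. If $p\Vdash\dot y\in B$, then there is $q\in\PP_\beta$ compatible with $p$ such that $q\Vdash\dot y\in B$.
\end{lemma}

\begin{proof}
We argue by induction on $\beta$, and may strengthen $p$ freely. If $\beta=0$, let $p$ force $\dot y$ into a fixed basic clopen subset of $B$. Let it also extend an element of each of the antichains for the finitely many relevant digits. The union $q$ of these elements is as required.

If $\beta>0$, we may assume that $p\Vdash\dot y\notin B'$, where $B'$ is a $\bS^0_{1+\gamma}$ set, $\gamma<\beta$, and the complement of $B'$ is one of the sets whose union is $B$ according to its code. We may also assume that $p$ is as in Lemma~\ref{lem:reduce} for $\gamma$. It suffices to show that $q=p\res(\gamma+1)$ forces $\dot y\notin B'$. Otherwise some $r\le q$ forces $\dot y\in B'$. By induction, some $r'\in\PP_\gamma$ is compatible with $r$ and forces $\dot y\in B'$. Then $r'$ is compatible with $q$, hence with $p$, a contradiction.
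\end{proof}

Call $\xi<\kappa$ \markdef{free} if $E_\sigma=\{\emptyset\}$ for every cell $\sigma$ with index $\xi$. The top nodes at such a cell are unconstrained, and they provide the sets of high complexity.

\begin{theorem}\label{thm:lower}
Let $n\ge2$ and $1\le\beta<\omega_1$, and let $I$ be a set of free ordinals $\xi$ with $m_\xi=n$ and $b_\xi=\beta+1$. Suppose that for every family $\langle N_x\mid x\in I\rangle$ of countable subsets of $\kappa$ with $x\in N_x$, there are $x_1,\dots,x_n\in I$ and a sound grading such that:
\begin{enumerate}[label=\upshape(\arabic*),leftmargin=2pc]
\item\label{low1} each $N_{x_i}$ is contained in a set of weight $0$;
\item\label{low2} $L(x_1,\dots,x_n)>\beta$.
\end{enumerate}
Then $\PP\Vdash\ord_n(\kappa)>1+\beta$.
\end{theorem}

\begin{proof}
The set $H=H_{n,\beta+1}(\tau_0)$ is in $\Bx(\kappa^n)$ by Lemma~\ref{lem:upper}. We show that it is forced not to be $\bS_{1+\beta}$. Otherwise, by Fact~\ref{fact:universal} there are $p\in\PP$ and a name $\dot h$ for a function from $\kappa$ to $2^\omega$ such that
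\[
p\Vdash\dot H=\{\bar w\in\kappa^n\mid\dot h[\bar w]\in U\},\qquad\text{where }U=U^n_{1+\beta}.
\]
For $x\in I$ and $j<\omega$, choose a maximal antichain deciding $\dot h(x)(j)$. Let $N_x$ consist of $x$, the elements of $\supp(p)$, and the elements of the supports of all conditions in the antichains chosen for $x$. This set is countable by Lemma~\ref{lem:ccc}. Take $x_1,\dots,x_n$ and a grading as in the hypothesis. By~\ref{low1} and~\eqref{eq:rank}, we have $p\in\PP_0$, and Lemma~\ref{lem:rankargument} applies to $\dot y=(\dot h(x_1),\dots,\dot h(x_n))$.

The tuple $\sigma=(x_1,\dots,x_n)$ is a cell with $E_\sigma=\{\emptyset\}$. By~\ref{low2}, the tag $A=\at{\sigma,\tau_0}$ has rank greater than $\beta$, and every tag at $\sigma$ has positive rank. So $p$ contains no tag at $\sigma$. Since $\beta\ge1$, the node $\tau_0$ is not a leaf, and hence $p\cup\{A\}$ is a condition. It forces $\sigma\in\dot H$, and therefore $\dot y\in U$.

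By Lemma~\ref{lem:rankargument}, some $q\in\PP_\beta$ is compatible with $p\cup\{A\}$ and forces $\dot y\in U$. The condition $p\cup q$ thus forces $\sigma\in\dot H$. But $A\notin p\cup q$, because $\rk A>\beta$. By Lemma~\ref{lem:extend}\ref{ext2}, some extension of $p\cup q$ refutes $A$ and so forces $\sigma\notin\dot H$, a contradiction.
\end{proof}

\section{Models for arbitrary sequences of orders}\label{sec:A}

We now solve Problem~\ref{q:cubes}. The idea is to code only the sections of Borel sets. The outcome at a cell then depends only on reals attached separately to its entries. As a consequence, the closed sets that we use can be combined by taking unions, and codes of low dimension reveal nothing about higher dimensions.

\begin{theorem}\label{thm:A}
Assume $\GCH$. Let $\langle\alpha_n\mid2\le n<\omega\rangle$ be a nondecreasing sequence of ordinals in $[2,\omega_1]$, and let $\kappa\ge\aleph_2$ be regular. If some $\alpha_n$ is a countable limit ordinal, assume in addition that $\kappa$ is the successor of a cardinal of cofinality $\omega$. Then there is a c.c.c.\ forcing which forces that $\cc=\kappa$ and $\ord_n=\alpha_n$ for all $n\ge2$.
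\end{theorem}

The proof occupies the next two subsections. Write $\alpha_n=1+a_n$, and let $K=\{m\ge2\mid a_m<\omega_1\}$, an initial segment of $[2,\omega)$.

\subsection{The system}

We first choose successor ordinals $b(m,j)$ and sets $D(y,j)$, for $m\in K$, $y<\kappa$, and $j<\omega$, such that
\begin{equation}\label{eq:pieces}
\sup_jb(m,j)=a_m\qquad\text{and}\qquad\bigcup_jD(y,j)=y+1.
\end{equation}
If no $\alpha_n$ is a countable limit, let $b(m,j)=a_m$ and $D(y,j)=y+1$.

Otherwise, we let the level of a code depend on the size of the set being coded; levels depending on cardinality also appear in \cite{Mil79,Cha26}. Let $\kappa=\mu^+$, and fix an increasing sequence of infinite cardinals $\mu_j$ cofinal in $\mu$. Choose $D(y,j)$ increasing in $j$, with $|D(y,j)|\le\mu_j$. For $k\in K$, choose a nondecreasing sequence of successor ordinals $a_{k,j}$ with supremum $a_k$, and put $b(m,j)=\max_{2\le k\le m}a_{k,j}$. Then $b(m,j)$ is nondecreasing in both variables.

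In both cases the following holds.
\begin{itemize}[leftmargin=2.5pc]
\item[$(*)$] If $n\ge2$ and $\beta<a_n$, there are $J<\omega$ and an infinite cardinal $\nu$ with $\nu^+<\kappa$ such that $|D(y,j)|\le\nu$ for all $y$ and all $j<J$, and $b(m,j)>\beta$ whenever $n\le m\in K$ and $j\ge J$.
\end{itemize}
Indeed, in the first case, and also when $n\notin K$, take $J=0$ and $\nu=\aleph_0$. Otherwise take $J$ with $b(n,J)>\beta$, and $\nu=\mu_J$.

A \markdef{task} is a tuple $(m,B,y,j)$, where $m\in K$, $B$ is a ground model code for a Borel subset of $(2^\omega)^m$, $y<\kappa$, and $j<\omega$. There are at most $\kappa$ tasks. Assign injectively to each of them an odd ordinal $\xi=\xi(m,B,y,j)$ with $y<\xi<\kappa$, and put $m_\xi=m$ and $b_\xi=b(m,j)$. The remaining ordinals below $\kappa$ will be free. Define $m_\xi$ and $b_\xi$ for them so that every possible pair of values is taken $\kappa$ times. This fixes the template, and with it the atoms.

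Let $\dot z=\langle F_k\mid k<\omega\rangle$ be a sequence of countable families of finite sets of atoms. We regard $\dot z$ as a name for the real $z\in2^\omega$ such that $z(k)=1$ if and only if $e\subseteq\Gamma$ for some $e\in F_k$. Let $\supp(\dot z)$ be the union of the supports of all elements of all $F_k$. This set is countable, and there are $\kappa$ such sequences. So we can list all of them, with repetitions, as $\langle\dot z_w\mid w<\kappa\rangle$ in such a way that $\supp(\dot z_w)\subseteq w$. Whatever the families $E_\sigma$ are, Lemma~\ref{lem:ccc} ensures that
\begin{equation}\label{eq:allreals}
V[G]\models2^\omega=\{z_w\mid w<\kappa\}.
\end{equation}

Call $M\subseteq\kappa$ \markdef{full} if $\supp(\dot z_w)\subseteq M$ for all $w\in M$, and $y\in M$ whenever $\xi(m,B,y,j)\in M$. Ordinals are full, and \emph{unions of full sets are full}. Every countable set has a least full superset, which is countable.

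We define $E_\sigma$ by recursion on the index $\xi$ of $\sigma=(\bar w,\xi)$.
\begin{itemize}[leftmargin=2pc]
\item If $\xi$ is not assigned to a task, let $E_\sigma=\{\emptyset\}$.
\item If $\xi=\xi(m,B,y,j)$ and $\bar w\notin D(y,j)^{m-1}$, let $E_\sigma=\emptyset$.
\item If $\xi=\xi(m,B,y,j)$ and $\bar w\in D(y,j)^{m-1}$, let $Y_\sigma$ be the least full set containing $w_1,\dots,w_{m-1},y$. It is a countable subset of $\xi$, so the countable partial order $\PP(Y_\sigma)$ is already determined. Let $E_\sigma$ be the set of its conditions which force, in $\PP(Y_\sigma)$, that $(\dot z_{w_1},\dots,\dot z_{w_{m-1}},\dot z_y)\in B$.
\end{itemize}
Let $\PP$ be the forcing associated with this system. It is c.c.c., and it forces $\cc=\kappa$ by~\eqref{eq:continuum}.

\begin{lemma}\label{lem:full}
Every full set is closed. Moreover, if $\xi=\xi(m,B,y,j)$, then in $V[G]$ we have, for all $\bar w\in\kappa^{m-1}$,
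\[
(\bar w,\xi)\in C_{m,b(m,j)}\iff\bar w\in D(y,j)^{m-1}\text{ and }(z_{w_1},\dots,z_{w_{m-1}},z_y)\in B.
\]
\end{lemma}

\begin{proof}
Let $M$ be full, and let $\sigma\subseteq M$ be a nontrivial cell, with index $\xi(m,B,y,j)$. Then $y\in M$, so $Y_\sigma\subseteq M$, and all elements of $E_\sigma$ are supported in $M$.

For the equivalence, let $\sigma=(\bar w,\xi)$. We may assume that $\bar w\in D(y,j)^{m-1}$. Since $Y_\sigma$ is closed, Corollary~\ref{cor:complete} shows that $G\cap\PP(Y_\sigma)$ is generic, and that it gives the names $\dot z_{w_i}$ and $\dot z_y$ the same values as $G$. Membership in $B$ is absolute. So the tuple of values is in $B$ if and only if $G$ meets $E_\sigma$, that is, if and only if $e\subseteq\Gamma$ for some $e\in E_\sigma$.
\end{proof}

\subsection{Computing the orders}

\begin{lemma}\label{lem:Aupper}
$\PP\Vdash\ord_n\le1+a_n$ for all $n\ge2$.
\end{lemma}

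\begin{proof}
We may assume that $n\in K$. Work in $V[G]$. For a Borel set $B\subseteq(2^\omega)^n$ coded in $V$, let
\begin{align*}
B^*&=\{\bar w\in\kappa^n\mid(z_{w_1},\dots,z_{w_n})\in B\},\\
B^\dagger&=\{\bar w\in B^*\mid w_i\le w_n\text{ for all }i\}.
\end{align*}
The maps $\Phi_j(\bar w,y)=(\bar w,\xi(n,B,y,j))$, for $\bar w\in\kappa^{n-1}$ and $y<\kappa$, are coordinatewise. By Lemma~\ref{lem:full} and~\eqref{eq:pieces}, and since the sets $D(y,j)$ increase with $j$,
\[
B^\dagger=\bigcup_{j<\omega}\Phi_j^{-1}\bigl(C_{n,b(n,j)}\bigr).
\]
So $B^\dagger\in\bS_{1+a_n}(\kappa^n)$ by Lemma~\ref{lem:upper}. Apply this to the sets obtained from $B$ by permuting the coordinates. Splitting $B^*$ according to which coordinate is largest, we conclude that $B^*\in\bS_{1+a_n}(\kappa^n)$.

Now let $A\in\Bx(\kappa^n)$. By Fact~\ref{fact:universal}, $A=\{\bar x\mid h[\bar x]\in B\}$ for some $h\colon\kappa\to2^\omega$ and some $B$ coded in $V$. By~\eqref{eq:allreals}, there is $g\colon\kappa\to\kappa$ with $h(x)=z_{g(x)}$. Then $A$ is the preimage of $B^*$ under the coordinatewise map $\bar x\mapsto g[\bar x]$.
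\end{proof}

\begin{lemma}\label{lem:Alower}
$\PP\Vdash\ord_n\ge1+a_n$ for all $n\ge2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:mono}, it is enough to verify the hypothesis of Theorem~\ref{thm:lower} whenever $1\le\beta<a_n$. Let $I$ be the set of ordinals $\xi$ not assigned to a task with $m_\xi=n$ and $b_\xi=\beta+1$, so that $|I|=\kappa$. Let $\langle N_x\mid x\in I\rangle$ be given, and take $J$ and $\nu$ from~$(*)$.

Let $M_x$ be the least full set containing $N_x$ with the property that $D(y,j)\subseteq M_x$ whenever $\xi(m,B,y,j)\in M_x$ and $j<J$. Then $|M_x|\le\nu$. By Fact~\ref{fact:free}\ref{free1}, there are $x_1,\dots,x_n\in I$ with $x_i\notin M_{x_k}$ for $i\ne k$. For nonempty $S\subseteq\{1,\dots,n\}$, the set $M_S=\bigcup_{i\in S}M_{x_i}$ is full, hence closed. Give it weight $0$ if $|S|<n$, and weight $\beta+1$ if $|S|=n$. Each $N_{x_i}$ is then contained in a set of weight $0$. Since $x_i\notin M_S$ for $i\notin S$, we also have $L(x_1,\dots,x_n)=\beta+1$.

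It remains to check soundness. Let $\sigma=(\bar w,\xi)$ be nontrivial, so that $\xi=\xi(m,B,y,j)$ and $\bar w\in D(y,j)^{m-1}$. We may assume that $\ell(\sigma)<\infty$. Then every entry of $\sigma$ lies in some $M_{x_i}$, so $\ell(\sigma)=0$ and $L(\sigma)\le\beta+1$. We distinguish three cases.
\begin{itemize}[leftmargin=2pc]
\item If $m<n$, fewer than $n$ of the sets $M_{x_i}$ cover $\sigma$, so $L(\sigma)=0$.
\item If $j<J$, any $M_{x_i}$ containing $\xi$ contains all entries of $\sigma$, so $L(\sigma)=0$.
\item If $m\ge n$ and $j\ge J$, then $b_\sigma=b(m,j)\ge\beta+1$ by~$(*)$.
\end{itemize}
In every case $L(\sigma)\le\ell(\sigma)+b_\sigma$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}. Together with Proposition~\ref{prop:mono}, it characterizes the sequences $\langle\ord_n\mid n\ge2\rangle$ that can occur. We single out the extreme case.

\begin{corollary}\label{cor:2omega1}
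It is consistent that $\cc=\aleph_2$, $\ord_2=2$, and $\ord_3=\omega_1$.
\end{corollary}

By Proposition~\ref{prop:subadd}, $\RP$ fails in this model. So the theorem of Bing, Bledsoe, and Mauldin has no converse: the hierarchy on rectangles can stop at the second level without exhausting the subsets of the plane.

\section{Models with the rectangle property}\label{sec:B}

To obtain $\RP$, we follow Kunen \cite{Kun68} and code all bounded sections. The union of two closed sets is now in general not closed, and its closure contains new ordinals, which in turn form new cells. The inequality $a_{km}\le a_k+a_m$ is exactly what is needed to control this process.

\begin{theorem}\label{thm:B}
Assume $\GCH$, and let $\kappa\ge\aleph_2$ be regular. Let $\langle a_n\mid2\le n<\omega\rangle$ be a nondecreasing sequence of countable successor ordinals such that $a_{km}\le a_k+a_m$ for all $k,m\ge2$. Then there is a c.c.c.\ forcing which forces that $\cc=\kappa$ and that, for all $n\ge2$:
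\begin{enumerate}[label=\upshape(\arabic*),leftmargin=2pc]
\item\label{B1} every subset of $\RR^n$ is in $\bS_{1+a_n}(\RR^n)$;
\item\label{B2} if $\aleph_n\le\kappa$, then $\ord_n=1+a_n$.
\end{enumerate}
In particular, if $\kappa>\aleph_\omega$, then $\RP$ holds and $\ord_n=1+a_n$ for all $n\ge2$.
\end{theorem}

\begin{proof}
Put $a_1=0$, so that $a_{km}\le a_k+a_m$ holds for all $k,m\ge1$. Partition $\kappa$ into sets $X_m$ and $I_{m,b}$ of size $\kappa$, where $m\ge2$ and $b<\omega_1$ is a successor. Put $(m_\xi,b_\xi)=(m,a_m)$ for $\xi\in X_m$, and $(m_\xi,b_\xi)=(m,b)$ for $\xi\in I_{m,b}$. This fixes the atoms. The elements of the sets $I_{m,b}$ are declared free.

An \emph{$m$-request} is a function defined on $(y+1)^{m-1}$, for some $y<\kappa$, whose values are countable families of finite sets of atoms. As $\kappa^{<\kappa}=\kappa$, we can list the $m$-requests as $\langle R_\xi\mid\xi\in X_m\rangle$. For $\xi\in X_m$, let $E_{(\bar w,\xi)}=R_\xi(\bar w)$ if $\bar w$ is in the domain of $R_\xi$, and $E_{(\bar w,\xi)}=\emptyset$ otherwise. No recursion is needed, because Definition~\ref{def:forcing} allows arbitrary countable families. The associated forcing $\PP$ is c.c.c., and it forces $\cc=\kappa$ by~\eqref{eq:continuum}.

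\ref{B1} In $V[G]$, let $A\subseteq\kappa^n$. For $y<\kappa$, consider the section
\[
A_y=\{\bar w\in(y+1)^{n-1}\mid(\bar w,y)\in A\}.
\]
By the c.c.c., a nice name for $A_y$ assigns to each $\bar w\in(y+1)^{n-1}$ a countable antichain, which meets $G$ if and only if $\bar w\in A_y$. Such an assignment is an $n$-request, say $R_{\xi(y)}$. For all $\bar w\in\kappa^{n-1}$ we then have $\bar w\in A_y$ if and only if $(\bar w,\xi(y))\in C_{n,a_n}$. So the part of $A$ on which the last coordinate is largest is a coordinatewise preimage of $C_{n,a_n}$, and it is $\bS_{1+a_n}$ by Lemma~\ref{lem:upper}. The same applies to the other coordinates, and $A$ is the union of these $n$ parts.

\ref{B2} Suppose that $\aleph_n\le\kappa$ and $1\le\beta<a_n$. By~\ref{B1} and Proposition~\ref{prop:mono}, it is enough to verify the hypothesis of Theorem~\ref{thm:lower} for $I=I_{n,\beta+1}$. Let $\langle N_x\mid x\in I\rangle$ be given. For finite $u\subseteq I$, let $M(u)$ be the least closed set containing $\bigcup_{x\in u}N_x$. It is countable, and it increases with $u$. By Fact~\ref{fact:free}\ref{free2}, there are distinct $x_1,\dots,x_n\in I$ such that $x_i\notin M(\{x_k\mid k\ne i\})$ for all $i$. For nonempty $S\subseteq\{1,\dots,n\}$, give weight $a_{|S|}$ to the set $M_S=M(\{x_i\mid i\in S\})$. Then $N_{x_i}$ is contained in a set of weight $a_1=0$. Since $x_i\notin M_S$ for $i\notin S$, we have $L(x_1,\dots,x_n)=a_n>\beta$.

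To check soundness, let $\sigma$ be a nontrivial cell with $\ell(\sigma)<\infty$. Its index lies in some $X_m$, so $\sigma$ has $m$ entries and $b_\sigma=a_m$. For each entry $w$, choose $S_w$ such that $w\in M_{S_w}$ and $L(w)=a_{|S_w|}$. Let $k$ be the largest of the numbers $|S_w|$, and let $S$ be the union of the sets $S_w$. Then $\ell(\sigma)=a_k$, $\sigma\subseteq M_S$, and $|S|\le km$. Therefore
\[
L(\sigma)\le a_{|S|}\le a_{km}\le a_k+a_m=\ell(\sigma)+b_\sigma.\qedhere
\]
\end{proof}

For a countable successor ordinal $a$, the sequence $a_n=a\cdot\lceil\log_2n\rceil$ satisfies the hypothesis of Theorem~\ref{thm:B}. Hence the bound in Proposition~\ref{prop:subadd} can be attained in all dimensions simultaneously.

\begin{corollary}\label{cor:log}
Assume $\GCH$, and let $a$ be a countable successor ordinal. In a c.c.c.\ extension, $\cc=\aleph_{\omega+1}$, $\RP$ holds, and
\[
\ord_n=1+a\cdot\lceil\log_2n\rceil\qquad\text{for all }n\ge2.
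\]
\end{corollary}

By Proposition~\ref{prop:small}, no smaller value of the continuum is possible here.

We conclude by translating our results into the language of \cite{LMSW14}. A function $F\colon(2^\omega)^n\to2^\omega$ is at \markdef{level} $\alpha$ if $\{\bar u\mid F(\bar u)(j)=1\}$ is $\bS^0_\alpha$ for every $j<\omega$. It is \markdef{universal} for a class of functions $(2^\omega)^n\to2^\omega$ if every $g$ in the class has the form $g(\bar x)=F(h[\bar x])$ for some $h\colon2^\omega\to2^\omega$.

\begin{corollary}\label{cor:universal}
Each of the following statements is consistent with $\ZFC$.
\begin{enumerate}[label=\upshape(\arabic*),leftmargin=2pc]
\item For every $n\ge2$, the least level of a function which is universal for all functions of $n$ variables is exactly $1+\lceil\log_2n\rceil$.
\item Some function at level $2$ is universal for the Borel functions of two variables, but no Borel function is universal for the Borel functions of three variables.
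\end{enumerate}
\end{corollary}

\begin{proof}
Let $1\le\alpha<\omega_1$. As in the two-dimensional case \cite[Section~2]{LMSW14}, some function at level $\alpha$ is universal for a given class if and only if all the sets $A_{g,j}=\{\bar x\mid g(\bar x)(j)=1\}$, for $g$ in the class and $j<\omega$, belong to $\bS_\alpha((2^\omega)^n)$. The forward implication is immediate. For the converse, identify $2^\omega$ with $(2^\omega)^\omega$ by a homeomorphism $u\mapsto\langle(u)_j\mid j<\omega\rangle$, and let $F(\bar u)(j)=1$ if and only if $((u_1)_j,\dots,(u_n)_j)\in U^n_\alpha$. Given $g$, choose $h_j$ representing $A_{g,j}$ as in Fact~\ref{fact:universal}, and define $h$ by $(h(x))_j=h_j(x)$. Then $g(\bar x)=F(h[\bar x])$.

The first statement now follows from Corollary~\ref{cor:log} with $a=1$. For the second, Fact~\ref{fact:universal} shows that all Borel subsets of $(2^\omega)^n$ belong to $\bS_\alpha((2^\omega)^n)$ if and only if $\ord_n\le\alpha$. Since every Borel function is at some countable level, Corollary~\ref{cor:2omega1} applies.
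\end{proof}

\end{document}
```

*Typesetting note: the two blocks form one file. Delete the two `itemizenew-placeholder` lines at the end of the first block before compiling.*
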